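# Closed transport equations with spin for the Nambu–Jona-Lasinio model, complete to order $1/N_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transport equations for the Nambu–Jona-Lasinio model are derived to first order in $\hbar$ and in $1/N_c$, for arbitrary spin polarization and without a quasiparticle ansatz. The collision term contains the full $\sigma$ and $\pi$ exchange chains and their mixing by the medium. In the chiral limit, equations confined to the shell $p^2=m^2$ are shown to violate axial charge conservation in a helicity-polarized medium. They are replaced by a closed system in which the phase of the condensate is of order $1/\hbar$ and its gradient splits the quark bands. In general the collision rate is not symmetric in the two quarks, so Boltzmann's argument for the growth of entropy does not apply. We prove the conservation laws and an H theorem nevertheless. Linearization gives one dispersion relation for the pion, joining the collisionless pole to the hydrodynamic Goldstone mode.

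## I. INTRODUCTION

A kinetic description of the chiral transition has to be derived from a field theory without losing the symmetry that drives the transition. For the Nambu–Jona-Lasinio (NJL) model, Klevansky, Ogura and Hüfner [1] organized this problem as a double expansion in $\hbar$ and $1/N_c$. They obtained a Boltzmann equation with Born cross sections, coupled to a gap equation. They assumed a quasiparticle form for the Green function, omitted spin, and kept one of the infinitely many collision graphs of order $1/N_c$. They also noted that compatibility with chiral symmetry had been established only at lowest order.

Spin is where this compatibility becomes difficult. Florkowski, Hüfner, Klevansky and Neise [2] found that, with spin, even the mean field equations do not close at leading order in the chiral limit. The phase of the condensate is left undetermined, and axial current conservation appears as an extra constraint on the polarization.

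In this paper we remove the three restrictions of Ref. [1] together and solve the closure problem of Ref. [2]. The results are as follows.

(i) We obtain the system (5.9)–(5.11), which contains every term of order $\hbar$ and of order $1/N_c$. In the chiral limit it is closed and conserves the axial current.

(ii) We prove that it conserves quark number, energy and momentum and obeys an H theorem, although its rates lack the usual exchange symmetry. The proof covers spin density matrices, inverted populations and any number of meson channels.

(iii) We show that the mass shell $p^2=m^2$ cannot be retained for polarized quarks in the chiral limit.

(iv) We derive the pion dispersion relation for any ratio of frequency to collision rate.

As in Ref. [1], the equations are the leading terms of a formal expansion. Its assumptions are listed in Sec. III, and we do not bound the remainder. Once the equations are given, the results of Sec. VI involve no further approximation.

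Several other works are close to ours. Rehberg [3] included resummed meson exchange for unpolarized quarks with a scalar mass. Collision terms with spin were derived in Refs. [4,5] for Born or vacuum amplitudes on a fixed mass shell. Those papers also treat the nonlocal correction of next order in $\hbar$, which we do not. Dynamically screened collisions go back to Lenard and Balescu [6]. The H theorems of Refs. [7,8], the second of which treats the large-$N$ chain of the $O(N)$ model, symmetrize over the colliding particles, and that step is unavailable here. The use of unitarity in place of detailed balance is due to Stueckelberg [9]. Keeping a large phase gradient in the quasiparticle energy is an idea from the kinetic theory of superconductors [10].

Section II gives the equations of motion and Sec. III the expansion. Section IV treats the mean field and Sec. V the collisions. The conservation laws and the H theorem are proved in Sec. VI, and Sec. VII gives the consequences for the chiral limit. We conclude in Sec. VIII. Three calculations are placed in appendices.

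## II. GENERAL TRANSPORT THEORY

### A. The Hamiltonian and the chiral phase

We use the one-flavor model of Ref. [1]. A local chiral rotation shifts momenta, so we soften the three-momentum cutoff and take

$$H=\int d^3X\Big\{\psi^\dagger\big[\boldsymbol\alpha\cdot\mathbf K(\hat{\mathbf p})+m_0\beta\big]\psi-G\sum_{A=\sigma,\pi}:(\psi^\dagger\Gamma_A\psi)^2:\Big\},\qquad \Gamma_\sigma=\beta,\quad\Gamma_\pi=i\beta\gamma_5 .\tag{2.1}$$

The smooth isotropic function $\mathbf K(\mathbf p)$ equals $\mathbf p$ for $|\mathbf p|\le\Lambda$. Its modulus increases, and behaves as $|\mathbf p|^z$ with $z>6$ at large momentum. Normal ordering refers to the free massless vacuum. The interaction remains local, so for $m_0=0$ the axial current obeys the exact equation

$$\partial_\mu J_5^\mu=0 .\tag{2.2}$$

We write $\int_p=\int d^3p/(2\pi)^3$ and $g=2GN_c/\hbar^3$, and measure densities in units of $N_c/\hbar^3$.

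Let $\sigma=-2G\langle\bar\psi\psi\rangle$ and $\pi=-2G\langle\bar\psi i\gamma_5\psi\rangle$. For $m_0=0$ we define $m$ and $\varphi$ by

$$\sigma+i\pi=m\,e^{2i\varphi/\hbar},\qquad b_0=\partial_t\varphi,\qquad \mathbf b=\nabla\varphi ,\tag{2.3}$$

and substitute $\psi\to e^{-i\gamma_5\varphi/\hbar}\psi$. The interaction is unchanged. Up to $O(\hbar^2)$, the mean field Hamiltonian has the Wigner transform

$$h(X,\mathbf p)=\boldsymbol\alpha\cdot\mathbf K(\mathbf p-\gamma_5\mathbf b)-b_0\gamma_5+m\beta .\tag{2.4}$$

Reference [2] corresponds to $\varphi=O(\hbar)$. We allow $\varphi=O(1)$, and Sec. VII A shows that this is necessary. For fixed $m_0\ne0$ the phase is pinned, and we put $\varphi=0$ and $m=m_0+\sigma$.

### B. Transport and constraint equations

Let $S^<$ and $S^>$ be the Wigner transforms of $\langle\psi^\dagger(y)\psi(x)\rangle$ and $\langle\psi(x)\psi^\dagger(y)\rangle$ for one color. We use the same convention, without factors of $i$, for the self-energies $\Sigma^\lessgtr/N_c$. The retarded functions are

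$$S^R=S^H-\tfrac i2(S^<+S^>),\qquad \Sigma^R=\Sigma^H-\tfrac i2(\Sigma^<+\Sigma^>),$$

with Hermitian $S^H$ and $\Sigma^H$, and $S^A=S^{R\dagger}$. The Kadanoff–Baym equation [1] reads

$$\big(p_0-h-\Sigma^R/N_c\big)\star S^<=\Sigma^<\star S^A/N_c ,\tag{2.5}$$

where $\star$ is the Moyal product. We subtract the Hermitian conjugate and integrate over $p_0$. For $f=\int(dp_0/2\pi)S^<$ this gives

$$\hbar\,\partial_tf+i[h,f]_\star=\frac1{N_c}\int\frac{dp_0}{2\pi}\Big(\tfrac12\{\Sigma^<,S^>\}-\tfrac12\{\Sigma^>,S^<\}-i[\Sigma^H,S^<]-i[\Sigma^<,S^H]\Big).\tag{2.6}$$

Braces denote anticommutators. Gradient terms on the right, which are $O(\hbar/N_c)$, have been dropped.

## III. THE DOUBLE EXPANSION

We hold $g$ fixed. In Eq. (2.6) we keep the orders $1$, $\hbar$ and $1/N_c$, and discard $\hbar^2$, $\hbar/N_c$ and $1/N_c^2$. We make three assumptions.

(a) The quantities $f$, $m$, $b_0$ and $\mathbf b$ vary smoothly on scales independent of $\hbar$. The mass does not vanish, and $f$ approaches its vacuum value rapidly at large momentum.

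(b) The eigenvalues $E_n$ of $h$ have constant multiplicity in the region considered. This is two when $b_0=\mathbf b=0$, and generically one otherwise. Band crossings are not treated.

(c) The local state is stable: the meson propagator (5.3) has no pole in the upper half plane. Its real poles at nonzero four-momentum lie outside the continuum of quark transitions that have nonzero statistical weight.

At order zero, Eq. (2.5) and its conjugate give the constraint $(p_0-h)S^\lessgtr=S^\lessgtr(p_0-h)=0$. With $P_n$ the projector on band $n$, its solution is

$$S^<=2\pi\sum_n\delta(p_0-E_n)f_n,\qquad S^>=2\pi\sum_n\delta(p_0-E_n)(P_n-f_n),\qquad f_n=P_nfP_n .\tag{3.1}$$

The quasiparticle form is thus a result of the expansion. Each $f_n$ is a number or a $2\times2$ spin density matrix. Antiquarks are the holes in the lower bands.

## IV. MEAN FIELD APPROXIMATION

### A. The Vlasov term

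We multiply Eq. (2.6) by $P_n$ on both sides. The ordinary commutator $[h,f]$ then drops out identically, and with it all corrections to Eq. (3.1). The remaining terms on the left are evaluated in Appendix A. In an orthonormal eigenframe of $h$ they equal $\hbar$ times

$$\partial_tf_n+\nabla_pE_n\cdot\nabla f_n-\nabla E_n\cdot\nabla_pf_n+i[B_n,f_n].\tag{4.1}$$

The Hermitian matrix $B_n$, given in Eq. (A2), describes spin precession.

### B. The gap equation and the axial current

Let $\tilde f_n={\rm tr}(f_n-f_n^{\rm vac})$, where the vacuum fills the two lowest eigenvalues $E_{(1)}$ and $E_{(2)}$ of $h$. Define

$$U=\frac{(m-m_0)^2}{2g}+\int_p\Big[E_{(1)}+E_{(2)}+|\mathbf K(\mathbf p-\mathbf b)|+|\mathbf K(\mathbf p+\mathbf b)|\Big],\qquad \Omega=U+\sum_n\int_pE_n\tilde f_n .\tag{4.2}$$

The two moduli subtract the free vacuum. The integrand of $U$ then falls off as $m^2/|\mathbf K|$.

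The scalar density, axial density and axial current are represented by the matrices

$$\beta=\partial_mh,\qquad \gamma_5=-\partial_{b_0}h,\qquad \gamma_5\nabla_ph=-\partial_{\mathbf b}h .$$

Since $f$ commutes with $h$, the Hellmann–Feynman theorem applies. The gap equation $m-m_0=-g\int_p{\rm tr}\,\beta f$ and the axial current $J_5^\mu=(n_5,\mathbf J_5)$ become

$$\partial_m\Omega=0,\qquad n_5=-\partial_{b_0}\Omega,\qquad \mathbf J_5=-\partial_{\mathbf b}\Omega ,\tag{4.3}$$

with derivatives taken at fixed $\tilde f_n$.

From Eq. (2.4) we also have

$$\Gamma_\pi=\frac{i}{2m}[h,\gamma_5] .\tag{4.4}$$

Hence $P_n\Gamma_\pi P_n=0$, and the pseudoscalar density vanishes at leading order. For $m_0\neq0$ this justifies setting $\varphi=0$. For $m_0=0$ it means that the pseudoscalar gap equation is empty. The equation for $\varphi$ is then Eq. (2.2), evaluated with the current (4.3).

## V. COLLISIONAL SELF-ENERGY

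### A. The meson chain

Each interaction line carries a factor $1/N_c$ and each quark loop a factor $N_c$. The only skeleton self-energy of order $1/N_c$ is therefore the exchange of one chain of quark loops [11]. Tadpoles are already contained in the mean fields.

Let $u_i$ be the normalized common eigenvectors of $h$ and $f$, with eigenvalues $E_i$ and $f_i$. We put $\bar f_i=1-f_i$ and $p_i=(E_i,\mathbf p_i)$. The symbol $\int_i$ includes the sum over all four states at each momentum.

A *transition* $j=(i,l)$ is an ordered pair of states, and it carries the four-momentum $q=p_i-p_l$. We define

$$a_j^A=u_l^\dagger\Gamma_Au_i,\qquad x_j=f_i\bar f_l,\qquad y_j=\bar f_if_l,\qquad r_j=y_j-x_j=f_l-f_i .\tag{5.1}$$

Here $a_j$ is a column vector in the $(\sigma,\pi)$ plane. At fixed $q$ we write $\int dj=\int_i\int_l(2\pi)^4\delta^4(q-p_i+p_l)$.

Linear response and Wick's theorem give the retarded loop and the correlators of the free densities:

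$$\Pi(q)=\int_i\int_l(2\pi)^3\delta^3(\mathbf q-\mathbf p_i+\mathbf p_l)\frac{r_j\,a_ja_j^\dagger}{q_0-E_i+E_l+i0},\qquad \Pi^<=\int dj\,x_ja_ja_j^\dagger,\qquad \Pi^>=\int dj\,y_ja_ja_j^\dagger .\tag{5.2}$$

A fluctuation $\xi$ of the meson fields is driven by the free density fluctuation $\delta\rho$ per color through $\xi=-g(\delta\rho+\Pi\xi)$. Solving for $\xi$ sums the chain. Its correlators are $D^\lessgtr/N_c$, with

$$D=(g^{-1}+\Pi)^{-1},\qquad D^\lessgtr=D\,\Pi^\lessgtr D^\dagger .\tag{5.3}$$

Undamped mesons add terms to $D^\lessgtr$ that are supported on the real poles of $D$. By assumption (c), they do not contribute to the gain and loss terms. The self-energies are

$$\Sigma^\lessgtr(p)=\int\frac{d^4q}{(2\pi)^4}\,\Gamma_AS^\lessgtr(p-q)\Gamma_B\,D^\lessgtr_{AB}(q).\tag{5.4}$$

The Hermitian part is the Fock term plus a dispersion integral,

$$\Sigma^H(p)=g\int_{p'}\Gamma_A(f-f_{\rm free})\Gamma_A+{\rm P}\!\!\int\frac{dp_0'}{2\pi}\frac{(\Sigma^<+\Sigma^>)(p_0',\mathbf p)}{p_0-p_0'},$$

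where $f_{\rm free}$ describes the free vacuum.

The chain respects chiral symmetry in every local state. Insert Eq. (4.4) into Eq. (5.2) at $\mathbf q=0$ and let $q_0\to0$. The energy denominator cancels, leaving

$$\Pi_{A\pi}=-\frac i{2m}\int_p{\rm tr}\big(f[\Gamma_A,\gamma_5]\big).$$

By the gap equation, $\Pi_{\sigma\pi}=0$ and $g^{-1}+\Pi_{\pi\pi}=m_0/(gm)$. For $m_0=0$ this is the Goldstone pole. Equation (4.4) also shows that its coupling to a quark within one band vanishes at $q=0$.

### B. The gain and loss terms

Let $\Sigma_n=P_n\Sigma(E_n,\mathbf p)P_n$ for each kind of self-energy. The last commutator in Eq. (2.6) has no diagonal block, because $S^H$ is a function of $h$. The anticommutators give

$$C_n=\tfrac12\{P_n-f_n,\Sigma_n^<\}-\tfrac12\{f_n,\Sigma_n^>\}.\tag{5.5}$$

Its diagonal element in the state $u_1$ is

$$C_1=\int_2\int_3\int_4(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,|M|^2\big(\bar f_1\bar f_2f_3f_4-f_1f_2\bar f_3\bar f_4\big),\tag{5.6}$$

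$$M=(u_1^\dagger\Gamma_Au_3)\,D_{AB}(p_1-p_3)\,(u_2^\dagger\Gamma_Bu_4).\tag{5.7}$$

Thus $M$ is the Feynman amplitude for one-meson exchange in the polarized medium. The sum over bands supplies both the $t$ channel and the annihilation channel.

With $j=(1,3)$ and $j'=(4,2)$, the rate is $w_{jj'}=|M|^2=|a_j^\dagger Da_{j'}|^2$. It is in general not symmetric. Even for a diagonal propagator $D={\rm diag}(d_\sigma,d_\pi)$ one has

$$w_{jj'}-w_{j'j}=-4\,{\rm Im}(d_\sigma d_\pi^*)\,{\rm Im}(c_\sigma c_\pi^*),\qquad c_A=a_j^{A*}a_{j'}^A .\tag{5.8}$$

Consider, for example, a very weakly polarized state with $m_0\ne0$. The polarization directions fix the spinors and can be chosen freely, so the last factor need not vanish (Appendix B). The first factor vanishes only if $d_\sigma/d_\pi$ is real. For the usual covariant forms [12],

$$d_\pi^{-1}=\frac{m_0}{gm}-q^2I(q),\qquad d_\sigma^{-1}=d_\pi^{-1}+4m^2I(q),$$

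it is proportional to $m_0\,{\rm Im}\,I(q)$. Equation (5.6) therefore cannot in general be written with one cross section common to both quarks.

### C. The transport equation

Collecting the results, we obtain

$$\partial_tf_n+\nabla_pE_n\cdot\nabla f_n-\nabla E_n\cdot\nabla_pf_n+i\Big[B_n+\frac{\Sigma^H_n}{\hbar N_c},f_n\Big]=\frac{C_n}{\hbar N_c},\tag{5.9}$$

$$\partial_m\Omega=0 ,\tag{5.10}$$

and, for $m_0=0$,

$$\partial_t\big(\partial_{b_0}\Omega\big)+\nabla\cdot\big(\partial_{\mathbf b}\Omega\big)=0,\qquad \partial_t\mathbf b=\nabla b_0 .\tag{5.11}$$

In the chiral limit the bands are generically simple, so the commutator is absent. The equations advance $f_n$, $\mathbf b$ and $n_5$ in time. Then $m$ and $b_0$ follow from the first two relations in Eq. (4.3), wherever the Hessian of $\Omega$ in these two variables is nonsingular. The system is therefore closed. The axial charge that the quarks lose in collisions is taken up by the condensate.

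For $m_0\ne0$ the bands are doubly degenerate, and Eq. (5.9) is a matrix equation. If undamped mesons exist, their occupation numbers are needed as an input to $\Sigma_n^H$. This input does not affect the equation at zeroth or first order in the polarization (Appendix B), nor any result below.

For unpolarized quarks with $\varphi=0$, the replacement $D\to g$ gives back the Vlasov term, the gap equation and the direct collision graph of Ref. [1]. The exchange graph retained there is of order $1/N_c^2$.

## VI. CONSERVATION LAWS AND THE H THEOREM

### A. Unitarity of the chain

Put $R=\Pi^>-\Pi^<=\int dj\,r_ja_ja_j^\dagger$. Equation (5.2) gives $D^{-1}-D^{\dagger-1}=-iR$, and hence

$$DRD^\dagger=D^\dagger RD=-i(D-D^\dagger).\tag{6.1}$$

Taking the expectation value in $a_j$ gives the sum rule

$$\int dj'\,w_{jj'}r_{j'}=\int dj'\,w_{j'j}r_{j'} .\tag{6.2}$$

The net rate of the transition $j$ is

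$$\Phi_j=y_j\,a_j^\dagger D^<a_j-x_j\,a_j^\dagger D^>a_j=\int dj'\,w_{jj'}\,(r_jx_{j'}-x_jr_{j'}).\tag{6.3}$$

Reversing a transition sends $q\to-q$ and $a_j\to a_j^*$, and exchanges $x_j$ with $y_j$. Since $D(-q)=D(q)^*$ and $\Pi^<(-q)=\Pi^>(q)^*$, it changes the sign of $\Phi_j$. For any function $\zeta_i$ of the state, we therefore have

$$\int_i\zeta_iC_i=\frac12\int\frac{d^4q}{(2\pi)^4}\int dj\,(\zeta_i-\zeta_l)\,\Phi_j .\tag{6.4}$$

### B. Quark number, energy and momentum

Equations (6.2) and (6.3) give $\int dj\,\Phi_j=0$ at each $q$. For $\zeta=1$ or $\zeta=p^\nu$, the difference $\zeta_i-\zeta_l$ depends only on $q$. Thus

$$\int_iC_i=\int_ip_i^\nu C_i=0 .$$

We now take the trace of Eq. (5.9), which removes the commutator. With $v_n^\mu=(1,\nabla_pE_n)$ and $p^0=E_n$, its moments are

$$\partial_\mu\sum_n\int_pv_n^\mu\tilde f_n=0,\qquad \partial_\mu\sum_n\int_pv_n^\mu p^\nu\tilde f_n=\sum_n\int_p\tilde f_n\,\partial^\nu E_n .\tag{6.5}$$

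The first relation is quark number conservation. By the chain rule and Eq. (4.3),

$$\partial^\nu U+\sum_n\int_p\tilde f_n\,\partial^\nu E_n=-J_5^\mu\,\partial_\mu\partial^\nu\varphi .$$

Together with Eq. (5.11), this gives

$$\partial_\mu T^{\mu\nu}=0,\qquad T^{\mu\nu}=\sum_n\int_pv_n^\mu p^\nu\tilde f_n+J_5^\mu\partial^\nu\varphi+\eta^{\mu\nu}U ,\tag{6.6}$$

with $\eta^{\mu\nu}={\rm diag}(1,-1,-1,-1)$. For $m_0\ne0$ the terms containing $\varphi$ are absent.

### C. Entropy production

Let $0<f_i<1$, and define

$$s^\mu=-\int_iv_i^\mu\big(f_i\ln f_i+\bar f_i\ln\bar f_i\big).$$

The commutator in Eq. (5.9) does not change the eigenvalues of $f_n$. Using Eq. (6.4) with $\zeta=\ln(\bar f/f)$, we find

$$\partial_\mu s^\mu=\frac1{2\hbar N_c}\int\frac{d^4q}{(2\pi)^4}\,\mathcal P(q),\qquad \mathcal P=\int dj\,\theta_j\Phi_j,\qquad \theta_j=\ln\frac{y_j}{x_j}.\tag{6.7}$$

If $w$ were symmetric, the sign of $\mathcal P$ would follow by exchanging $j$ and $j'$. We shall instead prove $\mathcal P(q)\ge0$ from Eq. (6.1) alone.

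Fix $q$, and restrict all matrices to the span of the vectors $a_j$. Call its dimension $d$. Equation (6.1) survives this restriction, because $R$ is supported on the span.

For $0\le\tau\le1$ put $z_j=(1-\tau)x_j+\tau y_j>0$. Then

$$\theta_j=\int_0^1d\tau\,\frac{r_j}{z_j},\qquad r_jx_{j'}-x_jr_{j'}=r_jz_{j'}-z_jr_{j'} .$$

Introduce the matrices

$$Z=\int dj\,z_j\,a_ja_j^\dagger>0,\qquad Y=\int dj\,\frac{r_j^2}{z_j}\,a_ja_j^\dagger .$$

Since $w_{jj'}={\rm tr}(a_ja_j^\dagger Da_{j'}a_{j'}^\dagger D^\dagger)$, we have

$$\mathcal P=\int_0^1d\tau\,\Big[{\rm tr}(YDZD^\dagger)-{\rm tr}(RDRD^\dagger)\Big].\tag{6.8}$$

Next define $F=Z^{-1/2}(1+iRD)Z^{1/2}$. Multiplying out and using Eq. (6.1) gives

$${\rm tr}\,FF^\dagger=d-{\rm tr}(RDRD^\dagger)+{\rm tr}(RZ^{-1}R\,DZD^\dagger).$$

Equation (6.8) therefore becomes the identity

$$\mathcal P=\int_0^1d\tau\,\Big\{{\rm tr}\big[(Y-RZ^{-1}R)\,DZD^\dagger\big]+\big({\rm tr}\,FF^\dagger-d\big)\Big\}.\tag{6.9}$$

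Both terms are nonnegative. For the first, $DZD^\dagger\ge0$, and

$$Y-RZ^{-1}R=\int dj\,z_j\,e_je_j^\dagger\ge0,\qquad e_j=\Big(\frac{r_j}{z_j}-RZ^{-1}\Big)a_j .$$

For the second, Eq. (6.1) gives $(1+iRD)(1-iRD^\dagger)=1$. The determinants of the two factors are complex conjugates, so $|\det F|=1$. The eigenvalues of $FF^\dagger$ are thus positive and have product one. By the inequality of the arithmetic and geometric means, their sum is at least $d$.

This proves the H theorem,

$$\partial_\mu s^\mu\ge0 .\tag{6.10}$$

Neither the signs of the $r_j$ nor the number of meson channels entered the proof.

### D. Equilibrium

We now determine when the entropy production vanishes in the model (2.1). If $d=1$, then $w$ is symmetric, and $\mathcal P=0$ requires $w_{jj'}(\theta_j-\theta_{j'})=0$ almost everywhere.

If $d=2$, then $D$ is invertible. For almost every $\tau$, the condition $\mathcal P=0$ requires that $e_j=0$ almost everywhere and that $F$ be unitary. The change of basis $a\to Z^{-1/2}a$, $D\to Z^{1/2}DZ^{1/2}$ preserves $w$ and sets $Z=1$. The condition $e_j=0$ then reads $Ra_j=(r_j/z_j)a_j$. Unitarity of $F=D^{\dagger-1}D$ means that $D$ is normal, so $D$ commutes with $R$. Hence $a_j^\dagger Da_{j'}=0$ unless $r_j/z_j=r_{j'}/z_{j'}$, that is, unless $\theta_j=\theta_{j'}$.

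The converse follows from Eq. (6.3). Thus the entropy production vanishes if and only if $\ln(\bar f/f)$ is conserved in almost every collision that occurs.

In particular, let $n_F$ be the Fermi function at temperature $T$. Then $f=n_F(h-\mathbf u\cdot\mathbf p-\mu)$ is stationary when $m$, $b_0$ and $\mathbf b$ are constant and satisfy Eq. (5.10). Before the chiral rotation, the energy is $h+b_0\gamma_5$ and the momentum is $\mathbf p-\gamma_5\mathbf b$. This state therefore has the axial chemical potential

$$\mu_5=(\partial_t+\mathbf u\cdot\nabla)\varphi ,\tag{6.11}$$

which is the Josephson relation.

## VII. THE CHIRAL LIMIT

We set $m_0=0$ and consider small departures from equilibrium at rest, with $m\ne0$. We write $\delta f_n=-n_F'\zeta_n$ with Hermitian $\zeta_n$, and define

$$\frac{C_n}{\hbar N_c}=n_F'\,(\mathcal L\zeta)_n,\qquad \langle\zeta,\zeta'\rangle=-\sum_n\int_pn_F'\,{\rm tr}\,\zeta_n\zeta_n' .$$

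Appendix B shows that $\langle\zeta,\mathcal L\zeta\rangle>0$ for every nonzero $\zeta$ that is traceless in spin. Two such functions are the band projections of the axial density and current,

$$Q_0=\sum_nP_n\gamma_5P_n,\qquad \mathbf Q=\sum_nP_n\gamma_5(\nabla_ph)P_n .$$

### A. Failure of the mass shell

Suppose that the quarks were kept on the shell $p^2=m^2$, so that Eq. (5.9) held with $b_0=\mathbf b=0$. Take the homogeneous, isotropic state $f=n_F(h-\mu-\epsilon Q_0)$, which has a small helicity imbalance. Its axial density is $n_5=\epsilon\langle Q_0,Q_0\rangle+O(\epsilon^2)$.

By isotropy, all precession terms commute with $f$. This includes the term produced by a phase of order $\hbar^0$, as used in Ref. [2]. A change of $m$ affects $\partial_tn_5$ only at order $\epsilon^2$. Hence

$$\partial_tn_5=-\epsilon\,\langle Q_0,\mathcal LQ_0\rangle+O(\epsilon^2)\ne0 ,\tag{7.1}$$

which contradicts the exact law (2.2). The same conclusion holds with $D$ replaced by $g$.

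The system (5.9)–(5.11) avoids this by generating $b_0$. The equilibrium state with the same charge has $b_0\simeq\epsilon\langle Q_0,Q_0\rangle/\chi_5$, where $\chi_5$ is the static axial susceptibility. This value is independent of $\hbar$, so the phase in Eq. (2.3) must be of order $1/\hbar$.

### B. The pion

Let $\varphi\propto e^{i(\mathbf k\cdot\mathbf X-\omega t)}$ be infinitesimal. The band projection of the change in $h$ is

$$\delta E=-b_0Q_0-\mathbf b\cdot\mathbf Q=i\varphi V,\qquad V=\omega Q_0-\mathbf k\cdot\mathbf Q .$$

Write $f=n_F(h-\mu)-n_F'\zeta$ with the perturbed $h$. The first term is a local equilibrium and has no collision term. Appendix A then gives

$$(\partial_t+\mathbf v\cdot\nabla+\mathcal L)\,\zeta=\partial_t\,\delta E .\tag{7.2}$$

The source is traceless in spin, so $\zeta$ is traceless and $m$ is not perturbed (Appendix B). The axial current is

$$n_5=\chi_5b_0+\langle Q_0,\zeta\rangle,\qquad \mathbf J_5=-\rho\,\mathbf b+\langle\mathbf Q,\zeta\rangle ,$$

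where $\rho$ is the static stiffness. Solving Eq. (7.2) and inserting the result into Eq. (2.2), we obtain

$$\rho k^2-\chi_5\,\omega^2-i\omega\,\Big\langle V,\frac1{\mathcal L-i(\omega-\mathbf k\cdot\mathbf v)}\,V\Big\rangle=0 .\tag{7.3}$$

To evaluate its limits we take $T,|\mu|,m\ll\Lambda$, and put $E=(p^2+m^2)^{1/2}$ and $\nu(E)=n_F(E-\mu)+n_F(E+\mu)$. Appendix C gives

$$\chi_5=\rho+\chi_q+\Delta,\qquad \chi_q=-2\int_p\nu',\qquad V^2=(\omega-\mathbf k\cdot\mathbf v)^2-\frac{m^2}{E^2}(\omega^2-k^2).\tag{7.4}$$

Here $\chi_q$ is the quark number susceptibility at fixed $m$. The term $\Delta=O(m^2)$ is the difference between the vacuum parts of $\chi_5$ and $\rho$. It is an artifact of the noncovariant cutoff and vanishes for a Lorentz invariant Dirac sea.

When the frequency is large compared with the collision rate, we may drop $\mathcal L$. The $\chi_q$ terms cancel, and Eq. (7.3) becomes

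$$(\omega^2-k^2)\Big[\rho-2\int_p\nu'\,\frac{m^2}{E^2}\,\frac{\omega}{\omega-\mathbf k\cdot\mathbf v}\Big]+\Delta\,\omega^2=0 .\tag{7.5}$$

For $\Delta=0$ the pion moves at the speed of light at every temperature in the broken phase. This reproduces the factorized form $q^2I(q)$ of the random phase approximation [12], and so checks the derivation.

In the opposite regime we assume a finite spin relaxation time, meaning that $\mathcal L$ has a bounded inverse on traceless functions. Take $\mathbf k$ along the $z$ axis. The cross term between $Q_0$ and $Q_z$ vanishes by rotational invariance, and

$$\omega=ck-\tfrac i2\gamma k^2+\dots,\qquad c^2=\frac{\rho}{\rho+\chi_q+\Delta},\qquad \gamma=\frac{c^2\langle Q_0,\mathcal L^{-1}Q_0\rangle+\langle Q_z,\mathcal L^{-1}Q_z\rangle}{\chi_5}>0 .\tag{7.6}$$

The relation $c^2=\rho/\chi_5$ is that of Son and Stephanov [13]. At a continuous transition $\rho$ and $\Delta$ vanish with $m$, while $\chi_q$ stays finite, so $c\to0$.

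Equation (7.3) thus joins the lightlike NJL pion to the slow hydrodynamic one. The crossover occurs at $\hbar\omega=O(1/N_c)$, and the damping coefficient $\gamma$ is proportional to $\hbar N_c$.

### C. Pair creation

In Ref. [1] the mass shell forbids the process $q\to qq\bar q$. For $\mathbf b=0$, $b_0>0$ and momenta below $\Lambda$, the quark and antiquark energies are instead

$$E_\pm=\big[(p\pm b_0)^2+m^2\big]^{1/2}.$$

Three particles on the lower branch, each with momentum $\mathbf p/3$, have total energy $[(p-3b_0)^2+9m^2]^{1/2}$. This is less than $E_+(p)$ when

$$p>b_0+m^2/b_0 .\tag{7.7}$$

The total energy increases without bound with the relative momenta, so energy conservation can then be satisfied. Pair creation is therefore kinematically open on shell, and it is included in Eq. (5.6). This type of decay is known for fermions in a fixed axial background [14]. Here the background is generated by the quarks themselves.

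## VIII. SUMMARY AND CONCLUSIONS

We have derived the NJL transport equations with all terms of first order in $\hbar$ and $1/N_c$, for arbitrary polarization. In the chiral limit the phase of the condensate must be counted as order $1/\hbar$. The quarks then move on split bands, and axial current conservation becomes the equation of motion that closes the system.

The screened collision rate is not symmetric in the colliding quarks. Unitarity of the meson chain is nevertheless enough to give the conservation laws and, through the identity (6.9), an H theorem. The same equations describe the pion in both the collisionless and the hydrodynamic regime.

The derivation does not cover band crossings, unstable local states or zeros of the condensate. Nonlocal collision terms and processes such as $q\bar q\to\pi\pi$ belong to the next order. The H theorem carries over unchanged to more flavors, but the closure requires a separate treatment of a non-Abelian phase.

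## APPENDIX A: BAND PROJECTION

Write the Poisson bracket as $\varepsilon^{ab}\partial_aA\,\partial_bB=\nabla A\cdot\nabla_pB-\nabla_pA\cdot\nabla B$. The first-order part of the left side of Eq. (2.6) is $\hbar$ times

$$\partial_tf+\tfrac12\varepsilon^{ab}\{\partial_af,\partial_bh\}.\tag{A1}$$

This is a standard starting point for matrix Vlasov equations [15]. Let the unitary matrix $\mathcal U$ diagonalize $h$, and put $\mathcal A_a=\mathcal U^\dagger\partial_a\mathcal U$. In this frame the diagonal blocks of the derivatives are $\partial_af_n+[\mathcal A_a^{nn},f_n]$ and $\partial_bE_n$. For $l\ne n$,

$$(\partial_af)^{nl}=\mathcal A_a^{nl}f_l-f_n\mathcal A_a^{nl},\qquad (\partial_bh)^{nl}=(E_l-E_n)\mathcal A_b^{nl}.$$

In the $nn$ block of Eq. (A1), the terms containing $f_l$ are symmetric in $a$ and $b$, so they cancel. The rest gives Eq. (4.1), with

$$iB_n=\mathcal A_t^{nn}+\varepsilon^{ab}\mathcal A_a^{nn}\partial_bE_n+\tfrac12\sum_{l\ne n}(E_n-E_l)\,\varepsilon^{ab}\mathcal A_a^{nl}\mathcal A_b^{ln}.\tag{A2}$$

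The right side is anti-Hermitian.

For Eq. (7.2), insert $f=n_F(h-\mu)$ into Eq. (A1). One has $(\partial f)^{nl}=\kappa_{nl}(\partial h)^{nl}$, where $\kappa_{nl}=\kappa_{ln}$ is the divided difference of $n_F$ and $\kappa_{nn}=n_F'$. The diagonal blocks of the bracket vanish by antisymmetry in $a$ and $b$. To linear order, only $n_F'\,\partial_t\delta E$ remains. The term $-n_F'\zeta$ is already of first order and is transported by the unperturbed $h$. Adding the two contributions gives Eq. (7.2).

## APPENDIX B: THE LINEARIZED COLLISION TERM

At $b_0=\mathbf b=0$, any two band projectors $P$ and $P'$ satisfy

$$P\Gamma_AP'\Gamma_AP\propto P\quad(\text{no sum on }A),\qquad {\rm tr}(P\Gamma_\sigma P'\Gamma_\pi)=0 .$$

In an unpolarized state $D$ is therefore diagonal and $\Sigma_n\propto P_n$, so the commutator with $\Sigma^H_n$ is of second order in the polarization. The same identities show that a traceless $\zeta$ changes neither ${\rm tr}\,C_n$ nor the scalar density at first order.

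In equilibrium $\theta_j=q_0/T$ for all transitions at given $q$, and $x_jy_{j'}$ equals $r_jr_{j'}$ times a function of $q_0$. To first order,

$$\Phi_j=\int dj'\,w_{jj'}\,x_jy_{j'}\,(\delta\theta_j-\delta\theta_{j'}).$$

We insert this into Eq. (6.7) and write

$$\delta\theta_j(\delta\theta_j-\delta\theta_{j'})=\tfrac12(\delta\theta_j-\delta\theta_{j'})^2+\tfrac12(\delta\theta_j^2-\delta\theta_{j'}^2).$$

The last part integrates to zero by Eq. (6.2). Regarding $M$ as a matrix in the two spins, we obtain

$$\langle\zeta,\mathcal L\zeta\rangle=\frac1{4\hbar N_cT}\sum_{\rm bands}\int_{p_1\dots p_4}(2\pi)^4\delta^4(p_1+p_2-p_3-p_4)\,f_1f_2\bar f_3\bar f_4\,\big\|(\zeta_1+\zeta_2)M-M(\zeta_3+\zeta_4)\big\|^2 ,\tag{B1}$$

where the norm is the Hilbert–Schmidt norm.

It remains to show that Eq. (B1) is strictly positive for traceless $\zeta=\mathbf s(\mathbf p)\cdot\boldsymbol\sigma\neq0$. The spinors are free Dirac spinors with momentum $\mathbf K(\mathbf p)$. For two distinct quark momenta, use canonical spin states in their Breit frame, with the $z$ axis along the momentum transfer. The scalar vertex is then a nonzero multiple of $1$, and the pseudoscalar vertex is a nonzero multiple of $i\sigma_z$. Between general spin states the ratio of these vertices takes arbitrary complex values, as used after Eq. (5.8).

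For quark–quark scattering it follows that

$$M=M_\sigma\,1\otimes1+M_\pi\,\sigma_z\otimes\sigma_z,\qquad M_\sigma M_\pi\ne0 .$$

Suppose that $(\zeta_1+\zeta_2)M=M(\zeta_3+\zeta_4)$. The components along $\sigma_\perp\otimes1$ give $\mathbf s_{1\perp}=\mathbf s_{3\perp}$. Those along $\sigma_\perp\otimes\sigma_z$ give $\mathbf s_{1\perp}=-\mathbf s_{3\perp}$. Thus $\mathbf s(\mathbf p_1)$ is parallel to the direction of particle 3 in the rest frame of particle 1.

Every pair $(\mathbf p_1,\mathbf p_3)$ has collision partners, namely those near $\mathbf p_2=\mathbf p_3$, $\mathbf p_4=\mathbf p_1$. The direction of particle 3 is therefore arbitrary, and $\mathbf s(\mathbf p_1)=0$. Antiquarks are treated in the same way.

## APPENDIX C: STATIC COEFFICIENTS

By Eq. (4.3), $\chi_5$ is minus the second derivative of the grand potential with respect to $b_0$, and $\rho$ is its second derivative with respect to $b_z$. Below the cutoff, the squared energies for these two backgrounds are, respectively,

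$$(p\pm b_0)^2+m^2,\qquad p_\perp^2+\Big(\sqrt{p_z^2+m^2}\pm b_z\Big)^2 .$$

Expanding to second order gives

$$\chi_5=\chi_{\rm vac}-2\int_p\Big[\frac{m^2\nu}{E^3}+\frac{p^2\nu'}{E^2}\Big],\qquad \rho=\rho_{\rm vac}+2\int_p\Big[\frac{p_\perp^2\nu}{E^3}+\frac{(p_z^2+m^2)\nu'}{E^2}\Big].$$

Subtracting $2\int_p\partial_{p_z}(\nu p_z/E)=0$ from the second expression gives

$$\rho=\rho_{\rm vac}-2m^2\int_p\Big[\frac{\nu}{E^3}-\frac{\nu'}{E^2}\Big].$$

The first relation in Eq. (7.4) follows, with $\Delta=\chi_{\rm vac}-\rho_{\rm vac}$. For $m\ll p<\Lambda$, the integrands of both vacuum terms tend to $2m^2/p^3$ after angular averaging. Their logarithms therefore cancel in $\Delta$.

Finally, in the band of velocity $\mathbf v$,

$$Q_0=\boldsymbol\sigma\cdot\mathbf v,\qquad \mathbf Q=\hat{\mathbf p}\,(\boldsymbol\sigma\cdot\hat{\mathbf p})+\frac mE\,\boldsymbol\sigma_\perp ,$$

where $\perp$ now refers to $\mathbf p$. Squaring $V=\omega Q_0-\mathbf k\cdot\mathbf Q$ gives the last relation in Eq. (7.4).
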